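\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}} \newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}} \newcommand{\bV}{\mathbb{V}}
\newcommand{\bE}{\mathbb{E}} \newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}} \newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}} \newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}} \newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oB}{\overline{B}}
\newcommand{\Olog}{\Omega^1_{\oB}(\log D)}
\newcommand{\tp}[1]{t_{\lceil #1\rceil}}
\newcommand{\wh}{\widehat} \newcommand{\wt}{\widetilde}
\newcommand{\ii}{\mathrm{i}} \newcommand{\inc}{\mathfrak{i}}
\DeclareMathOperator{\LG}{LG} \DeclareMathOperator{\CH}{CH}
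\DeclareMathOperator{\ch}{ch} \DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Aut}{Aut} \DeclareMathOperator{\ord}{ord}

\title[A product formula for the Chern classes of strata]
{A product formula for the Chern classes of the moduli spaces
of abelian differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Costantini, M\"oller and Zachhuber expressed the Euler characteristic of a
stratum of abelian differentials, and the Chern character of the logarithmic
cotangent bundle of its multi-scale compactification, as sums over level
graphs. We give a short proof of both formulas. It shows that the total
Chern class is a product of explicit linear factors in the rational Chow
ring.

The tools are a computation of periods at the smooth points of the boundary
and two telescoping sums. There is no induction over strata, and no normal
bundle has to be computed.
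\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $B=\bP\Omega\cM_{g,n}(\mu)$ be a projectivized stratum of holomorphic or
meromorphic abelian differentials, of dimension $d=N-1$. Let
$\oB=\bP\Xi\overline{\cM}_{g,n}(\mu)$ be its compactification by multi-scale
differentials (\cite{LMS}), with boundary~$D$, and let $\xi=c_1(\cO(-1))$.
Costantini, M\"oller and Zachhuber computed the Chern classes of $\Olog$ and
deduced a formula for the orbifold Euler characteristic of~$B$ (\cite{CMZ}).
Their method was extended to linear submanifolds in \cite{CMS}. The recent
preprint \cite{CGMSS} gives another explicit formula for Euler
characteristics of strata and compares it with the values obtained from
\cite{CMZ} in low genus. (We know that preprint only in excerpts and use
nothing from it.)

This paper derives the formulas of \cite{CMZ} from a single product formula.
Each two-level graph $\Gamma\in\LG_1$ without horizontal edges defines a
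boundary divisor~$D_\Gamma$. Let $\ell_\Gamma$ be the least common multiple
of its prong numbers and $N_\Gamma^\top$ the unprojectivized dimension of its
top level. We sort the divisors by this dimension and put
\begin{equation}\label{eq:defE}
\Delta_k=\sum_{\Gamma\in\LG_1,\ N_\Gamma^\top=k}\ell_\Gamma D_\Gamma,\qquad
E_k=\Delta_1+\dots+\Delta_k,\qquad \xi_k=\xi+[E_k].
\end{equation}
In particular $E_0=0$ and $\xi_0=\xi$.

\begin{theorem}\label{thm:prod}
In $\CH^*(\oB)_\bQ$ we have
\[
\ch\bigl(\Olog\bigr)=\sum_{k=0}^{N-1}e^{\xi_k}-1,
\qquad\text{or equivalently}\qquad
c\bigl(\Olog\bigr)=\prod_{k=0}^{N-1}(1+\xi_k).
\]
\end{theorem}

Sums over graphs appear when this is multiplied out. Let $\LG_L$ be the set
of level graphs occurring in~$\oB$ that have $L$ levels below zero and no
horizontal edges. For $\Gamma\in\LG_L$ let $\delta_i(\Gamma)\in\LG_1$ be the
graph that retains only the $i$-th level passage. Put
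$\ell_{\Gamma,i}=\ell_{\delta_i(\Gamma)}$ and
$\ell_\Gamma=\prod_i\ell_{\Gamma,i}$. Let $\inc_\Gamma\colon D_\Gamma\to\oB$
be the inclusion and $\cN_{\Gamma,i}=\inc_\Gamma^*\cO(D_{\delta_i(\Gamma)})$.
This is the normal bundle of $D_\Gamma$ in the boundary stratum where the
$i$-th passage has been smoothed.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{CMZ}}]\label{thm:ch}
In $\CH^*(\oB)_\bQ$ we have
\begin{align*}
c_1\bigl(\Olog\bigr)&=N\xi+\sum_{\Gamma\in\LG_1}(N-N_\Gamma^\top)\,
\ell_\Gamma[D_\Gamma],\\
\ch\bigl(\Olog\bigr)&=e^\xi\sum_{L=0}^{N-1}\sum_{\Gamma\in\LG_L}
\ell_\Gamma\bigl(N-N^\top_{\delta_L(\Gamma)}\bigr)\,
\inc_{\Gamma*}\Bigl(\prod_{i=1}^L
\td\bigl(\cN_{\Gamma,i}^{\otimes-\ell_{\Gamma,i}}\bigr)^{-1}\Bigr)\;-\;1,
\end{align*}
where the summand for $L=0$ is~$N$.
\end{theorem}

The constant $-1$ is omitted in the first version of \cite{CMZ}. It is forced
by the rank.

For the Euler characteristic, let $K_\Gamma$ be the product of the prong
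numbers of~$\Gamma$. Let $B_\Gamma^{[-i]}$ be the compactified projectivized
stratum at level~$-i$, of dimension $d_\Gamma^{[-i]}$, and let
$N_\Gamma^\top=d_\Gamma^{[0]}+1$.

\begin{theorem}[{\cite[Theorem 1.3]{CMZ}}]\label{thm:EC}
The orbifold Euler characteristic of $B$ is
\[
\chi(B)=(-1)^d\sum_{L=0}^d\sum_{\Gamma\in\LG_L}
\frac{K_\Gamma\,N_\Gamma^\top}{|\Aut(\Gamma)|}
\prod_{i=0}^L\int_{B_\Gamma^{[-i]}}\xi^{\,d_\Gamma^{[-i]}}.
\]
\end{theorem}

\medskip
\noindent\textbf{The comparison of two extensions.}
The starting point is taken from \cite{CMZ}. Period coordinates give an Euler
sequence on~$B$ whose middle term is relative homology, and the Deligne
extension of this term has to be compared with its extension by logarithmic
forms. In \cite{CMZ} the comparison is arranged so that the cokernel involves
the logarithmic cotangent bundles of the top levels. This leads to an
induction over generalized strata. It requires compactifications of those
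strata, ramified covers of the boundary strata and a formula for normal
bundles, followed by several resummations.

We compare in the opposite direction. The Deligne extension is a subsheaf of
the logarithmic one, and we enlarge it along one divisor at a time, in the
order of increasing~$N_\Gamma^\top$. Each quotient is then a twist of a
\emph{homology} bundle, whose Chern character is just its rank. So there is
no recursion, and the contributions telescope to Theorem~\ref{thm:prod}. On a
boundary stratum, the tautological classes of the levels are restrictions of
the classes~$\xi_k$. This makes Theorem~\ref{thm:EC} a second telescoping sum.

Several other ingredients have predecessors. Proposition~\ref{prop:frame}
recasts the local generators of \cite[Section~6]{CMZ}, although we need to
compute only in codimension one. The monotonicity of $N^\top$ and the degree
in Proposition~\ref{prop:levels} appear in \cite[Sections~5 and~4]{CMZ}.
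Log periods and the homological form of the global residue condition were
studied by Benirschke (\cite{Ben}). We prove what we need of all of these.
A product of the same shape as in Theorem~\ref{thm:prod}, with flats sorted
by rank, is known for wonderful models of hyperplane arrangements
(\cite[Appendix~III]{BEST}, \cite[Section~3]{Cheng}).

\medskip
\noindent\textbf{Organization and strategy of proof.}
Section~\ref{sec:back} contains two general facts, and Section~\ref{sec:LMS}
lists what we use from the construction of~$\oB$. Section~\ref{sec:bd}
describes the divisors~$\Delta_k$ and the classes~$\xi_k$. The local
computation is in Section~\ref{sec:euler}, and the three theorems are proved
in Section~\ref{sec:chern}. No result of \cite{CMZ} is used in the proofs.

Chow groups have rational coefficients. Vector bundles are described in
analytic orbifold charts; they are algebraic by GAGA, since the stacks
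involved are proper.

\section{Logarithmic forms and Deligne extensions}\label{sec:back}

The first fact is the classical logarithmic Gauss--Bonnet formula. We include
an argument that applies to orbifolds.

\begin{prop}\label{prop:GB}
Let $\oB$ be a compact complex orbifold of dimension $d$, let $D$ be a normal
crossing divisor and $B=\oB\setminus D$. Then
$\chi(B)=(-1)^d\int_{\oB}c_d(\Olog)$.
\end{prop}

\begin{proof}
Let $\sigma$ be the canonical section of $\cO(D)$ and put
$\rho=-\log\|\sigma\|^2$ for some hermitian metric. On $B$ this function is
proper and bounded below. The form $\partial\rho$ is a smooth section of
$\Olog$ with residue $-1$ along every branch of~$D$, so it has no zeros
near~$D$. After a compactly supported perturbation $\rho$ is a Morse function
(\cite{Hep}). A critical point of index $\lambda$ with isotropy group $G$
contributes $(-1)^\lambda/|G|$ to $\chi(B)$. As a zero of $\partial\rho$ it
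contributes $(-1)^{d+\lambda}/|G|$ to the integral, because the complex
orientation of $\Omega^1$ is $(-1)^d$ times the orientation dual to that of
the tangent space.
\end{proof}

Next let $S$ be a smooth proper Deligne--Mumford stack. Let $\cX\to S$ be a
disjoint union of families of stable pointed curves that are smooth outside a
normal crossing divisor. Divide the marked points into two sets $Z$ and~$P$,
and let $\bV$ be the local system with fibers $H_1(X\setminus P,Z;\bC)$.

In a chart, let $y$ run through the coordinates that define the divisor, and
let $uv=f_e$ be the equation of $\cX$ at the node~$e$. By the
Picard--Lefschetz formula the monodromy around $\{y=0\}$ is $1+M_y$, where
$M_y\gamma=\sum_e\ord_y(f_e)\langle\gamma,\alpha_e\rangle\alpha_e$ and the
$\alpha_e$ are the vanishing cycles. These cycles are disjoint, so
$M_yM_{y'}=0$. The \emph{Deligne extension} $\cV$ of $\bV$ (\cite{Del}) is
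the vector bundle on $S$ with local frame
\begin{equation}\label{eq:hat}
\wh\gamma=\gamma-\frac1{2\pi\ii}\sum_y\log(y)\,M_y\gamma,
\end{equation}
where $\gamma$ runs through a basis of a nearby fiber. The construction does
not depend on the coordinates. It is an exact functor on local systems with
unipotent local monodromy.

\begin{lemma}\label{le:mumford}
The Chern character of $\cV$ in $\CH^*(S)_\bQ$ equals its rank.
\end{lemma}

\begin{proof}
The local system $\bV$ has a filtration with three graded pieces: the span of
the loops around~$P$, the group $H_1(X)\cong H^1(X)$, and a subspace of
$H_0(Z)$. The first and the last are constant. The Deligne extension of
$H^1(X)$ contains the Hodge bundle $\bE$ with quotient $\bE^\vee$, and
$c(\bE)c(\bE^\vee)=1$ in the rational Chow ring by Mumford's relation
(\cite[Section~5]{Mum}; see also \cite[Chapter~XVII, Section~5]{ACG}
and~\cite{EV}).
\end{proof}

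\section{The compactification by multi-scale differentials}\label{sec:LMS}

For a differential on a smooth stable pointed curve, let $Z$ be the set of
marked points of order $\ge0$ and $P$ the set of poles. \emph{The set $Z$ is
never empty}, since otherwise $2g-2\le-n$. The periods over
$H_1(X\setminus P,Z)$ are local coordinates on the unprojectivized stratum
(\cite[Section~2]{kdiff}). From now on homology has complex coefficients.

Let $\Lambda$ be an enhanced level graph with levels $0,\dots,-L$, possibly
with horizontal edges. A vertical edge $e$ with $\kappa_e\ge1$ prongs
prescribes the order $\kappa_e-1$ at its upper end and $-\kappa_e-1$ at its
lower end. A horizontal edge prescribes two simple poles. The \emph{$i$-th
passage} lies just above level~$-i$, and $\ell_i$ denotes the least common
multiple of the $\kappa_e$ over the edges crossing it. Contracting all other
edges gives $\delta_i(\Lambda)$.

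The \emph{level stratum} $\Omega_\Lambda^{[-i]}$ is the locus, in the product
of the unprojectivized strata of the vertices at level~$-i$, given by two
kinds of linear equations. First, the two residues at a horizontal edge add
up to zero. Second, let $Y$ be a connected component of the part of $\Lambda$
above level $-i$ that carries no marked pole. Then the residues at the lower
ends of the edges from $Y$ to level $-i$ add up to zero. This is the
\emph{global residue condition}.

The following summarizes the construction of $\oB$ in \cite{LMS}; see also
\cite[Section~3]{CGHMS} for the stack structure.

\begin{theorem}[\cite{LMS}]\label{thm:LMS}
The Deligne--Mumford stack $\oB$ is smooth and proper, and $D$ is a normal
crossing divisor. There is a family $\cX\to\oB$ of stable pointed curves, and
$\cO(-1)$ is a line subbundle of its Hodge bundle twisted by the marked poles.
Let $D_\Lambda^\circ$ be the locus with level graph~$\Lambda$ and $D_\Lambda$
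its closure.
\begin{itemize}
\item[(i)] Prong-matchings form an \'etale cover
$\mathfrak W_\Lambda\to\prod_i\Omega_\Lambda^{[-i]}$ whose degree $K_\Lambda$
is the product of the $\kappa_e$ over the vertical edges. The torus
$T=(\bC^*)^{L+1}$ acts on $\mathfrak W_\Lambda$, multiplying the differential
at level $-i$ by $s_0s_1^{\ell_1}\cdots s_i^{\ell_i}$. The stack
$D_\Lambda^\circ$ is the quotient of $[\mathfrak W_\Lambda/T]$ by
$\Aut(\Lambda)$.
\item[(ii)] Every $p\in D^\circ_\Lambda$ is the center of a polydisc chart $U$
in which the branches of $D$ are defined by coordinates $t_1,\dots,t_L$ and
by one coordinate $q_e$ for each horizontal edge. Near the node $e$ the family
is $uv=f_e$. Here $f_e=q_e$ if $e$ is horizontal, and otherwise
$f_e=\prod t_i^{\ell_i/\kappa_e}$, taken over the passages crossed by~$e$.
The level graph of a point of $U$ retains those passages and horizontal edges
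whose coordinates vanish there.
\item[(iii)] Let $\omega$ generate $\cO(-1)|_U$ and put
$\tp i=t_1^{\ell_1}\cdots t_i^{\ell_i}$. Then $\omega/\tp i$ is holomorphic on
$\cX$ near each smooth unmarked point of the fiber $X_p$ of level $\le-i$.
Its restriction to level $-i$ of $X_p$ is, up to scale, the differential that
$p$ carries on that level.
\end{itemize}
\end{theorem}

For $\Gamma\in\LG_L$ let $\bH_i$ be the direct sum of the Hodge bundles,
twisted by the prescribed poles, over the product of the spaces
$\overline\cM_{g_v,n_v}$ for the vertices $v$ at level~$-i$. We take
$B_\Gamma^{[-i]}$ to be the closure of $\bP\Omega_\Gamma^{[-i]}$ in
$\bP(\bH_i)$, with $\xi=c_1(\cO(-1))$. The smooth compactification used in
\cite{CMZ} maps birationally onto this closure and its class $\xi$ is the
pullback. So the integrals in Theorem~\ref{thm:EC} are the same for both.

\section{The boundary and its levels}\label{sec:bd}

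In this section we attach a flag in homology to each boundary point. We use
it to intersect the divisors $\Delta_k$ and to identify the classes $\xi_k$
on the boundary strata.

\subsection{The level flag}

Fix $p\in D_\Lambda^\circ$, a chart $U$ and a smooth fiber $\Sigma$ over~$U$.
The vanishing cycles of the vertical nodes cut $\Sigma$ into subsurfaces
$\Sigma_0,\dots,\Sigma_L$, where $\Sigma_i$ has level~$-i$. Let $S_i$ be the
closed surface obtained from $\Sigma_0\cup\dots\cup\Sigma_{i-1}$ by collapsing
each boundary circle to a point. Let $Z_i\subset S_i$ consist of these new
points and the points of $Z$ lying on~$S_i$. Put
\[
V_i=H_1(S_i\setminus P,Z_i),\qquad k_i=\dim V_i .
\]
Thus $V_0=0$ and $V_{L+1}=V:=H_1(\Sigma\setminus P,Z)$.

\begin{lemma}\label{le:flag}
Collapsing gives surjections $V_{i+1}\to V_i$, and
\[
0=k_0<k_1<\dots<k_{L+1}=N,\qquad
k_i=N^\top_{\delta_i(\Lambda)}\quad(1\le i\le L).
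\]
If $\Lambda$ has no horizontal edges, the kernel of $V_{i+1}\to V_i$ is spanned
by cycles at level~$-i$, and the periods over a basis of it are local
coordinates on $\Omega_\Lambda^{[-i]}$. In particular
$d_\Lambda^{[-i]}=k_{i+1}-k_i-1$ in this case.
\end{lemma}

\begin{proof}
Smoothing the horizontal nodes changes neither $V_i$ nor $\delta_i(\Lambda)$,
so we may assume that there are none. Let $\Sigma_i'$ be the image of
$\Sigma_i\setminus P$ in $S_{i+1}$. Up to homotopy it is level $-i$ of $X_p$
with all its poles removed, and $Z'=Z_{i+1}\cap\Sigma_i'$ is the set of its
special points of order $\ge0$. This set meets every component, so
$H_0(\Sigma_i',Z')=0$. By excision, the exact sequence of the triple
$Z_{i+1}\subset\Sigma_i'\cup Z_{i+1}\subset S_{i+1}\setminus P$ therefore reads
\[
H_2(S_i\setminus P,Z_i)\overset{\partial}{\longrightarrow}
H_1(\Sigma_i',Z')\longrightarrow V_{i+1}\longrightarrow V_i\longrightarrow0 .
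\]
The first group is spanned by the components $Y$ of $S_i$ without marked
poles. Up to sign, $\partial Y$ is the sum of the loops around the lower ends
of the edges from $Y$ to level~$-i$. So the global residue condition says
exactly that the periods vanish on the image of~$\partial$. This proves the
assertion about coordinates.

The level strata are non-empty and invariant under scaling, so
$k_{i+1}>k_i$. Finally, $V_i$ depends only on the $i$-th passage. Applying
what we have proved to the top level of $\delta_i(\Lambda)$ gives
$k_i=N^\top_{\delta_i(\Lambda)}$.
\end{proof}

The kernels $W_i=\ker(V\to V_i)$ form the \emph{level flag}
$V=W_0\supset W_1\supset\dots\supset W_L$. It is invariant under the local
monodromy, since Dehn twists along vanishing cycles preserve the
subsurfaces~$\Sigma_i$.

For $\Gamma\in\LG_L$ we write $\mathbf k(\Gamma)=(k_1,\dots,k_L)$. We also
abbreviate $x_k=[\Delta_k]$ for $0<k<N$.

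\begin{cor}\label{cor:Delta}
On $U$ the divisor $E_k$ has the equation $\tp i$, where $k_i\le k<k_{i+1}$.
For $\Gamma\in\LG_L$ the stack $D_\Gamma$ is smooth, and
$\inc_\Gamma^*x_{k_i}=\ell_{\Gamma,i}\,c_1(\cN_{\Gamma,i})$ for the entries
$k_i$ of $\mathbf k(\Gamma)$. For any $0<k_1<\dots<k_L<N$,
\begin{equation}\label{eq:xprod}
x_{k_1}\cdots x_{k_L}=\sum_{\mathbf k(\Gamma)=(k_1,\dots,k_L)}
\ell_\Gamma[D_\Gamma].
\end{equation}
\end{cor}

\begin{proof}
By the lemma, $\Delta_k$ has the equation $t_i^{\ell_i}$ on $U$ if $k=k_i$, and
it misses $U$ if $k$ is none of the~$k_i$. So the supports of the $\Delta_k$
are smooth and meet transversally. By Theorem~\ref{thm:LMS}(ii), an
intersection of $L$ of them is the disjoint union of the $D_\Gamma$ occurring
in~\eqref{eq:xprod}. All claims follow.
\end{proof}

\subsection{The tautological classes of the levels}

Let $\Gamma\in\LG_L$. At a point of $D_\Gamma$, retaining only the passages
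given by $\mathbf k(\Gamma)$ yields a graph isomorphic to~$\Gamma$. The choices
of an isomorphism form a cover $\wt D_\Gamma\to D_\Gamma$ of degree
$|\Aut(\Gamma)|$, which is \'etale by Theorem~\ref{thm:LMS}(ii). Over
$\wt D_\Gamma$ we can separate the nodes that belong to the edges of~$\Gamma$.
This gives a family $\cX_v$ of stable pointed curves for each vertex~$v$,
smooth over the preimage of~$D^\circ_\Gamma$.

\begin{prop}\label{prop:levels}
There is a morphism
$\varphi=(\varphi_i)\colon\wt D_\Gamma\to\prod_{i=0}^LB_\Gamma^{[-i]}$
of degree $K_\Gamma/\ell_\Gamma$ such that $\varphi_i^*\xi$ is the pullback
of\/ $\xi_{k_i}$ to $\wt D_\Gamma$.
\end{prop}

\begin{proof}
Let $p\in D_\Gamma$ have level graph $\Lambda$, and let $-a$ be the highest
level of $\Lambda$ that maps to level $-i$ of~$\Gamma$. By
Corollary~\ref{cor:Delta}, the line bundle $\cO(-1)\otimes\cO(E_{k_i})$ is
generated near $p$ by $\omega/\tp a$. Restrict this differential to the
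families $\cX_v$ at level~$-i$. By Theorem~\ref{thm:LMS}(iii) it is regular at
the smooth unmarked points of the fibers, it has the prescribed orders along
the marked sections, and it does not vanish identically over~$p$. The nodes
have codimension two in the normal space~$\cX_v$, so it is a section
of~$\bH_i$.

We have thus embedded $\cO(-1)\otimes\cO(E_{k_i})$ as a line subbundle of the
pullback of $\bH_i$ to~$\wt D_\Gamma$. This defines a map
$\varphi_i\colon\wt D_\Gamma\to\bP(\bH_i)$ with $\varphi_i^*\xi=\xi_{k_i}$.

Over the dense open set $D^\circ_\Gamma$ the map $\varphi$ is
\[
[\mathfrak W_\Gamma/T]\longrightarrow
\Bigl[\prod\nolimits_i\Omega_\Gamma^{[-i]}\Big/T\Bigr]\longrightarrow
\prod\nolimits_i\bP\Omega_\Gamma^{[-i]} .
\]
The first arrow has degree $K_\Gamma$. The second has degree $1/\ell_\Gamma$,
because $T$ acts through an isogeny of degree $\ell_1\cdots\ell_L$ onto the
torus that rescales the levels independently.
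\end{proof}

\begin{cor}\label{cor:vanish}
Put $x_0=1$. Then $x_a\,\xi_a^{\,b-a}\,x_b=0$ in $H^*(\oB,\bQ)$ for
$0\le a<b<N$.
\end{cor}

\begin{proof}
By \eqref{eq:xprod}, $x_ax_b$ is a combination of classes $[D_\Gamma]$ with
$k_i=a$ and $k_{i+1}=b$ for some~$i$. On $\wt D_\Gamma$ the class $\xi_a$ is
pulled back from $B_\Gamma^{[-i]}$, which has dimension $b-a-1$.
\end{proof}

\section{The Euler sequence near the boundary}\label{sec:euler}

Let $\Xi\to\oB$ be the complement of the zero section in $\cO(-1)$. Let $\cJ$
be the vector bundle on $\oB$ whose sections are the one-forms on $\Xi$ that
have logarithmic poles along the boundary and are homogeneous of degree one.
Contraction with the vector field generating the $\bC^*$-action gives the
Euler sequence
\begin{equation}\label{eq:euler}
0\longrightarrow\Olog\longrightarrow\cJ\otimes\cO(-1)\longrightarrow
\cO_{\oB}\longrightarrow0 .
\end{equation}
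In this section $\omega$ is the tautological differential over $\Xi$. Let $\bV$
be the local system with fibers $H_1(X\setminus P,Z)$ on~$B$ and $\cV$ its
Deligne extension. Since periods are coordinates, the map
$\gamma\mapsto d\int_\gamma\omega$ identifies $\cV|_B$ with $\cJ|_B$. We now
compare the two extensions.

\begin{prop}\label{prop:frame}
Let $U$ be a chart centered at $p$. Choose a basis
$\gamma_0,\dots,\gamma_{N-1}$ of $V$ such that each $W_i$ is spanned by the
$\gamma_j$ with $j\ge k_i$. Then
\[
\cJ|_U=\bigoplus_{j=0}^{N-1}\cO_U(E_j)\,\wh\gamma_j .
\]
\end{prop}

\begin{proof}
Let $\cW_i\subset\cV|_U$ be the Deligne extension of $W_i$. By
Corollary~\ref{cor:Delta} the right hand side is $\sum_i\tp i^{-1}\cW_i$.
Near a point where $t_i$ is the only boundary coordinate that vanishes, this
sheaf is $\cV+t_i^{-\ell_i}\cW_i$. Near a point where only some $q_e$ vanishes,
it is~$\cV$. In both cases it is the sheaf that the proposition attaches to
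that point. By Hartogs' theorem, an isomorphism of vector bundles extends over
analytic subsets of codimension two. \emph{We may therefore assume that
$D=\{t=0\}$ is smooth in~$U$}, and we may shrink~$U$.

Let $1+M$ be the monodromy. We claim that the log periods
\[
h_\gamma=\int_\gamma\omega-\frac{\log t}{2\pi\ii}\int_{M\gamma}\omega
\qquad(\gamma\in V)
\]
are holomorphic across $t=0$. The parts of $\gamma$ away from the nodes
contribute holomorphic functions. Near a node $uv=t^r$ with vanishing cycle
$\alpha$, expanding in $u$ and $v$ gives
\[
\omega=a\,\frac{du}u+dF(u)+dG(v),\qquad a=\frac1{2\pi\ii}\int_\alpha\omega .
\]
Here $d$ is taken along the fibers, $F(0)=G(0)=0$, and $a,F,G$ depend
holomorphically on the base. A path from $u=\varepsilon$ to $v=\varepsilon$
contributes
\begin{equation}\label{eq:neck}
a\log(t^r/\varepsilon^2)+F(t^r/\varepsilon)-F(\varepsilon)
+G(\varepsilon)-G(t^r/\varepsilon).
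\end{equation}
The terms $ra\log t$ are exactly those subtracted in $h_\gamma$, which proves
the claim. Since $M^2=0$, the section \eqref{eq:hat} is identified with the
logarithmic form
\begin{equation}\label{eq:form}
\wh\gamma=dh_\gamma+\frac{h_{M\gamma}}{2\pi\ii}\,\frac{dt}t .
\end{equation}

Let $\Xi_0=\{t=0\}\subset\Xi|_U$. By the residue sequence, $N$ sections of
$\cJ$ form a frame near $p$ if one of them has non-zero residue, and the
others have zero residue and restrict to a frame of $\Omega^1_{\Xi_0}$. There
are two types of boundary divisors to consider.

\smallskip
\noindent\textbf{Case 1: one horizontal node.}
Let $\Sigma'$ be the complement in $\Sigma\setminus P$ of an open annulus
around the vanishing cycle~$\alpha$. Every component of $\Sigma'$ meets~$Z$,
so the triple $Z\subset\Sigma'\subset\Sigma\setminus P$ gives an exact sequence
\[
\bC\longrightarrow H_1(\Sigma',Z)\longrightarrow V
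\xrightarrow{\ \langle\cdot,\alpha\rangle\ }\bC\longrightarrow0 .
\]
The first map sends $1$ to the boundary of the annulus, and the vanishing of
this period is the condition that the two residues add up to zero. Let
$\gamma$ run through a basis of the kernel of $\langle\cdot,\alpha\rangle$.
Then $\wh\gamma=dh_\gamma$, and by the sequence the $h_\gamma$ restrict to
period coordinates on $\Xi_0$, which is a chart of $\Omega_\Lambda^{[0]}$.
Complete the basis by a cycle $\beta$ with $\langle\beta,\alpha\rangle=1$. By
\eqref{eq:form} the residue of $\wh\beta$ is~$a$. It is non-zero because
$\omega$ has simple poles at the node. Hence $\cJ=\cV$ near~$p$.

\smallskip
\noindent\textbf{Case 2: two levels and no horizontal node.}
Put $\ell=\ell_1$ and $k=k_1$. A class $\gamma\in W_1$ is represented on the
lower level, away from the nodes. So $M\gamma=0$, and
$h_\gamma=t^\ell w_\gamma$, where $w_\gamma=\int_\gamma\omega/t^\ell$ is
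holomorphic and restricts on $\Xi_0$ to a period of the lower level
differential.

Now let $\gamma\in V$ be arbitrary, and let $u$ be the coordinate on the upper
branch of each node. For $t=0$ the form $\omega$ vanishes on the lower level,
so $a=0$ and $G=0$ there. What remains of \eqref{eq:neck} is $-F(\varepsilon)$,
the integral along the upper branch into the node. Thus $h_\gamma|_{\Xi_0}$ is
the period of the top level differential over the image of $\gamma$ in~$V_1$.

Write $h_j$ and $w_j$ for these functions when $\gamma=\gamma_j$. After
reordering the basis of $W_1$ we may assume that $w_k$ does not vanish. By
Theorem~\ref{thm:LMS}(i), $\Xi_0$ is \'etale over
$\Omega_\Lambda^{[0]}\times\bP\Omega_\Lambda^{[-1]}$. By Lemma~\ref{le:flag}
the functions
\[
h_0,\dots,h_{k-1},\quad w_{k+1}/w_k,\dots,w_{N-1}/w_k
\]
are therefore coordinates on $\Xi_0$. For $j<k$ we have
$\wh\gamma_j\equiv dh_j$ modulo $t\cJ$, by \eqref{eq:form} and since
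$M\gamma_j\in W_1$. For $j\ge k$ we have
\[
\theta_j:=t^{-\ell}\wh\gamma_j=dw_j+\ell w_j\frac{dt}t,\qquad
\theta_j-\frac{w_j}{w_k}\theta_k=w_k\,d\Bigl(\frac{w_j}{w_k}\Bigr).
\]
The residue $\ell w_k$ of $\theta_k$ is non-zero. Hence
$\wh\gamma_0,\dots,\wh\gamma_{k-1},\theta_k,\dots,\theta_{N-1}$ is a frame
of~$\cJ$, as claimed.
\end{proof}

\section{The Chern classes and the Euler characteristic}\label{sec:chern}

\subsection{The product formula}

Let $\Gamma\in\LG_1$. In a chart where $D_\Gamma=\{t_i=0\}$, the space $W_i$
depends only on this branch. So the restrictions $\cW_i|_{t_i=0}$ glue to a
subbundle $\cW_\Gamma\subset\cV|_{D_\Gamma}$ of rank $N-N_\Gamma^\top$.

\begin{lemma}\label{le:W}
We have $\ch(\inc_{\Gamma*}\cW_\Gamma)=(N-N_\Gamma^\top)(1-e^{-[D_\Gamma]})$.
\end{lemma}

\begin{proof}
The quotient $\cV/\cW_i$ is the Deligne extension of $V_i$. The monodromy
around $\{t_i=0\}$ acts trivially on $V_i$, since it twists only along circles
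that have been collapsed. So this local system extends across
$D_\Gamma^\circ$, where it is the relative homology of the top level curve.
Formula \eqref{eq:hat} for $V_i$ has no term $\log t_i$, and it restricts on
$\{t_i=0\}$ to the same formula for the top level curve. Hence the pullback of
$\cV|_{D_\Gamma}/\cW_\Gamma$ to $\wt D_\Gamma$ is the Deligne extension of the
relative homology of the top level families~$\cX_v$.

We apply Lemma~\ref{le:mumford} to these families and to $\cX$. Pullback to a
finite \'etale cover is injective on rational Chow groups, so
$\ch(\cW_\Gamma)=N-N_\Gamma^\top$. The Riemann--Roch formula for the embedding
$\inc_\Gamma$ states that $\ch(\inc_{\Gamma*}\cW_\Gamma)
=\inc_{\Gamma*}(\ch(\cW_\Gamma)\td(\cN_{\Gamma,1})^{-1})$, which gives the
claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
By Proposition~\ref{prop:frame}, $\cJ$ is a sheaf of meromorphic sections
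of~$\cV$. For a divisor $A$ with $E_{k-1}\le A\le E_k$ put
$\cJ_A=\cJ\cap\cV(A)$. Locally
\[
\cJ_A=\bigoplus_{j<k}\cO(E_j)\,\wh\gamma_j\ \oplus\
\bigoplus_{j\ge k}\cO(A)\,\wh\gamma_j .
\]
So $\cJ_A$ is a vector bundle, $\cJ_{E_0}=\cV$ and $\cJ_{E_{N-1}}=\cJ$.
Suppose that $A'=A+D_\Gamma$ still satisfies $A'\le E_k$. Then
$N_\Gamma^\top=k$, and $\cW_\Gamma$ is spanned by the $\wh\gamma_j$ with
$j\ge k$. Inside $\cV(A')/\cV(A)$ we therefore find
\[
\cJ_{A'}/\cJ_A=\inc_{\Gamma*}\cW_\Gamma\otimes\cO(A').
\]
By Lemma~\ref{le:W}, $\ch(\cJ_{A'})-\ch(\cJ_A)=(N-k)(e^{[A']}-e^{[A]})$.
We pass from $E_{k-1}$ to $E_k$ by such steps, for $k=1,\dots,N-1$. Starting
from $\ch(\cV)=N$, we obtain
\[
\ch(\cJ)=N+\sum_{k=1}^{N-1}(N-k)\bigl(e^{[E_k]}-e^{[E_{k-1}]}\bigr)
=\sum_{k=0}^{N-1}e^{[E_k]} .
\]
The sequence \eqref{eq:euler} now gives the Chern character of $\Olog$. In
positive degrees it is that of a sum of line bundles with classes~$\xi_k$, so
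the total Chern class is $\prod_k(1+\xi_k)$.
\end{proof}

\subsection{The sums over level graphs}

\begin{proof}[Proof of Theorem~\ref{thm:ch}]
The first Chern class is $\sum_k\xi_k=N\xi+\sum_k(N-k)x_k$. For the Chern
character, expand $e^{[E_k]}=\prod_{j=1}^k\bigl(1+(e^{x_j}-1)\bigr)$ and sum
over~$k$. An index set $k_1<\dots<k_L$ occurs for the $N-k_L$ values
$k\ge k_L$. So, with $k_0=0$,
\[
\sum_{k=0}^{N-1}e^{\xi_k}=e^\xi\sum_{L\ge0}\ \sum_{0<k_1<\dots<k_L<N}(N-k_L)\,
x_{k_1}\cdots x_{k_L}\prod_{i=1}^L\frac{e^{x_{k_i}}-1}{x_{k_i}} .
\]
Now insert \eqref{eq:xprod}. By Corollary~\ref{cor:Delta} the power series
$(e^{x_{k_i}}-1)/x_{k_i}$ restricts on $D_\Gamma$ to
$\td(\cN_{\Gamma,i}^{\otimes-\ell_{\Gamma,i}})^{-1}$, and
$k_L=N^\top_{\delta_L(\Gamma)}$ by Lemma~\ref{le:flag}.
\end{proof}

\begin{rem}
The expansion of the Chern polynomial in \cite[Theorem~9.10]{CMZ} follows in
the same way. The variable $x_k$ occurs in the last $N-k$ factors of
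$\prod_j(1+\xi_j)$. Choose first the factors that contribute $x_{k_L}$, then
those that contribute $x_{k_{L-1}}$, and so on. This shows that the monomial
$\xi^{a_0}x_{k_1}^{a_1}\cdots x_{k_L}^{a_L}$ has the coefficient
$\prod_{i=0}^L\binom{N-k_i-\sum_{j>i}a_j}{a_i}$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:EC}]
We compute in $H^*(\oB,\bQ)$. Put $x_0=x_N=1$ and $\Pi_j=\prod_{j<k<N}\xi_k$,
so that $\Pi_{N-1}=\Pi_N=1$. For $0\le a<b<N$ we have
$\xi_b=\xi_a+x_{a+1}+\dots+x_b$, and Corollary~\ref{cor:vanish} gives
\[
x_a\,\xi_a^{\,b-a-1}\,\xi_b=x_a\,\xi_a^{\,b-a-1}(\xi_a+x_b).
\]
Let $a\le j<N$. Applying this identity for $b=j+1,\dots,N-1$ in turn yields
\begin{equation}\label{eq:tele}
x_a\,\xi_a^{\,j-a}\,\Pi_j=x_a\sum_{b=j+1}^N\xi_a^{\,b-a-1}\,x_b\,\Pi_b .
\end{equation}
Corollary~\ref{cor:vanish} with $a=0$ also gives $\xi^k\xi_k=\xi^{k+1}$, and
hence $\xi_0\cdots\xi_{j-1}=\xi^j$. By Theorem~\ref{thm:prod} and by
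\eqref{eq:tele} with $a=0$,
\[
c_d\bigl(\Olog\bigr)=\sum_{j=0}^{N-1}\prod_{k\ne j}\xi_k
=\sum_{j=0}^{N-1}\xi^j\,\Pi_j=\sum_{b=1}^Nb\,\xi^{\,b-1}\,x_b\,\Pi_b .
\]
Whenever a factor $x_b\Pi_b$ with $b<N$ occurs, we expand it by \eqref{eq:tele}
with $a=j$. The index increases each time, and the process ends with
\begin{equation}\label{eq:top}
c_d\bigl(\Olog\bigr)=\sum_{L=0}^d\ \sum_{0=k_0<k_1<\dots<k_{L+1}=N}
k_1\;x_{k_1}\cdots x_{k_L}\prod_{i=0}^L\xi_{k_i}^{\,k_{i+1}-k_i-1}.
\end{equation}
By \eqref{eq:xprod} this is a sum over level graphs. By Lemma~\ref{le:flag} and
Proposition~\ref{prop:levels}, the integral of the term of $\Gamma$ is
\[
N_\Gamma^\top\ell_\Gamma\int_{D_\Gamma}\prod_{i=0}^L\xi_{k_i}^{\,d_\Gamma^{[-i]}}
=\frac{N_\Gamma^\top\ell_\Gamma}{|\Aut(\Gamma)|}\cdot
\frac{K_\Gamma}{\ell_\Gamma}\prod_{i=0}^L\int_{B_\Gamma^{[-i]}}
\xi^{\,d_\Gamma^{[-i]}} .
\]
Proposition~\ref{prop:GB} completes the proof.
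\end{proof}

\section{Examples}

The two examples below check signs and normalizations.

\subsection{The strata $\bP\Omega\cM_{0,4}(a_1,a_2,a_3,-a-2)$}
Let $a_i\ge0$ and $a=a_1+a_2+a_3$. Here $N=2$. The pole is always on the top
level, so its leading coefficient gives $\xi=-(a+1)\psi_4$, of degree $-a-1$.
At the boundary point where the zeros of orders $a_i$ and $a_j$ collide we have
$\ell_\Gamma=a_i+a_j+1$. So $\Delta_1$ has degree $2a+3$, and
$\xi_0+\xi_1=2\xi+x_1$ has degree $1=-\chi(\cM_{0,4})$.

\subsection{The stratum $\bP\Omega\cM_{2,1}(2)$}
Here $N=4$ and $\Delta_1=0$. The divisor $\Delta_2$ parameterizes two elliptic
curves joined at one node. The divisor $\Delta_3$ parameterizes an elliptic
curve joined at two nodes to a rational curve below it. The total Chern class
is
\[
(1+\xi)^2(1+\xi+x_2)(1+\xi+x_2+x_3),
\]
and \eqref{eq:top} reads $c_3=4\xi^3+2\xi x_2\xi_2+3\xi^2x_3+2\xi x_2x_3$.
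With the level integrals listed in \cite[Section~10]{CMZ}, the four terms
give $-\frac1{160}-\frac1{96}+0+\frac1{24}=\frac1{40}$. This agrees with
$\chi(B)=6\chi(\cM_2)=-\frac1{40}$.

\end{document}
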